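# The square root law up to a factor 1+o(1): exact asymptotics of covert communication over Gaussian channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bash, Goeckel and Towsley showed that the number of bits that can be sent covertly in $n$ uses of an additive white Gaussian noise (AWGN) channel has order $\sqrt n$. We determine this number up to an additive $o(1)$. The result holds for covertness in total variation or relative entropy, and for average or maximal decoding error. The converse uses a Gaussian correlation inequality to show that no code packs asymptotically better than a random spherical code.

## 1. The problem and the result

Logarithms are natural. We write $\phi,\Phi,Q$ for the standard normal density, distribution function and tail, and $\gamma$ for Euler's constant. Throughout, $N\sim\mathcal N(0,1)$ and $Z\sim P_0:=\mathcal N(0,I_n)$.

Let $r=\sigma_w^2/\sigma_b^2$ be the ratio of Willie's noise power to Bob's. After scaling, when Alice sends $x\in\mathbb R^n$, Bob observes $\mathcal N(x,I_n)$ and Willie observes $\mathcal N(x/\sqrt r,I_n)$.

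A code consists of $K$ public codebooks, each with $M$ codewords and $M$ disjoint decoding sets. A uniform secret key selects the codebook, and an independent uniform message selects the codeword. Let $\hat P$ be the resulting law of Willie's observation. The code is *$\delta$-covert* if $\mathsf d(\hat P)\le\delta$, where either

- **(TV)** $\mathsf d(P)=\sup_A|P(A)-P_0(A)|$, or
- **(KL)** $\mathsf d(P)=D(P\|P_0)$.

The TV condition is the criterion of [1]: for every test, the false-alarm and missed-detection probabilities sum to at least $1-\delta$.

Let $M^*$ be the largest $M$ of a $\delta$-covert code with decoding error at most $\varepsilon$, with $K$ unrestricted. The error is either the *average* or the *maximum* over keys and messages.

### Previous results

The square root law is due to [1]. For vanishing error, its constant was found under KL by Wang, Wornell and Zheng [2] and Bloch [3], and under TV in [4, 5]. Bloch also found the first-order key length.

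For **maximal error**, the sharpest expansions I know have the form $c_1\sqrt n-c_2n^{1/4}+O(\log n)$. For binary-input discrete channels they are due to Tahmasbi and Bloch [6] (KL) and Zhang, Zhou and Li [7] (TV). Gaussian second-order results appear in [8, 9, 10]. In particular, under KL, [9] proves
$$\log M^*\le r\sqrt{n\delta}-\sqrt{2r}\,(n\delta)^{1/4}Q^{-1}(\varepsilon)+O(\log n).$$

For **average error**, even the first-order constant under KL was open. For $r=1$, Bouette, Luzzi and Bloch [11] proved
$$\sqrt{\frac{\delta}{1-\varepsilon}}\le\liminf_{n\to\infty}\frac{\log M^*}{\sqrt n}\le\frac{\sqrt\delta}{1-\varepsilon}.\tag{1}$$

### The main theorem

Put $p=1$ for maximal error and $p=1-\varepsilon$ for average error. Let $d(p,t)$ be the divergence (TV or KL) of $(1-p)\mathcal N(0,1)+p\mathcal N(t,1)$ from $\mathcal N(0,1)$. As $t$ runs over $[0,\infty)$, it increases from $0$ to $p$ (TV) or to $\infty$ (KL). Define $\tau$ and $S$ by
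$$d(p,\tau)=\delta,\qquad S=\sqrt{r\tau}\,(2n)^{1/4}.$$

For a function $f$, write $\bar f(t)=\mathbb Ef(t+N)$. Let
$$g_{p,t}(u)=\mathbf 1\{u>t/2\}\ \ \text{(TV)},\qquad g_{p,t}(u)=\log\big(1-p+pe^{tu-t^2/2}\big)\ \ \text{(KL)},$$
and put
$$g=g_{p,\tau},\qquad \Delta=\bar g(\tau)-\bar g(0),\qquad k=2\tau\bar g'(\tau)/\Delta.$$
Two more quantities are needed.

- Under TV, $\theta=1/2$. Under KL, $\theta=\mathbb E^*\psi^3/(3\mathbb E^*\psi^2)$, where $\psi=g'/\tau$ and $\mathbb E^*$ is expectation under $(1-p)\mathcal N(0,1)+p\mathcal N(\tau,1)$.
- For maximal error, $q=Q^{-1}(\varepsilon)$. For average error, $q=a+Q(a)/\phi(a)$, where $a>0$ solves $\phi(a)=k/S$. Note that $a^2=\frac12\log n+O(1)$.

**Theorem.** *Fix $r>0$, $0<\varepsilon<1$ and $\delta>0$, with $\delta<p$ under TV. In each of the four settings, as $n\to\infty$,*
$$\boxed{\ \log M^*=\frac{(S-q)^2}{2}+\log\big(\sqrt{2\pi}\,S\big)+\theta r\tau^2-\frac{r^2\tau^2}{2}-\gamma-\log p+o(1).\ }\tag{2}$$
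*This expansion is attained with no key if $r>1$, and with $\log K\le(1/r-1)S^2/2+O(n^{1/4}\sqrt{\log n})$ if $r\le1$.*

Under TV, $\tau=2\Phi^{-1}(\frac12+\frac{\delta}{2p})$ and $k=2p\tau\phi(\tau/2)/\delta$. Under KL with maximal error, $\tau=\sqrt{2\delta}$ and $\theta=1/3$.

**What is new.** The theorem determines $M^*$ itself up to a factor $1+o(1)$.

1. For maximal error, it gives the third-order term $\frac14\log n$ and the constant term.
2. For average error, it gives every non-vanishing term. In particular, the second-order term is larger in order than $n^{1/4}$:
$$\log M^*=r\tau\sqrt{n/2}-(1+o(1))\sqrt{r\tau/2}\,(2n)^{1/4}\sqrt{\log n}.$$
3. It closes the gap in (1): the limit exists and equals $\tau/\sqrt2$.

Under TV with average error and $\delta>p$, we have $M^*=\infty$. Alice sends a fraction slightly above $p$ of the messages at very high power and is otherwise silent. The boundary case $\delta=p$ is not treated here.

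### Standard facts

The letter $C$ denotes constants that may change from line to line, and $n$ is always large.

The function $\phi/Q$ is increasing, and $x\le\phi(x)/Q(x)\le x+1/x$ for $x>0$. Hence $Q(b+z/b)/Q(b)\to e^{-z}$ as $b\to\infty$, locally uniformly in $z$.

Put $h=\sqrt{2/n}$ and $U(w)=(|w|^2-n)/\sqrt{2n}$. Then $U(Z)\Rightarrow N$, and for bounded $t$,
$$\mathbb Ee^{tU(Z)}=e^{-t/h}(1-ht)^{-n/2}=\exp\big(t^2/2+ht^3/3+O(h^2)\big).\tag{3}$$

If $u$ is uniform on the unit sphere, a coordinate of $\sqrt n\,u$ has density $c_n(1-x^2/n)_+^{(n-3)/2}$, where $c_n\to(2\pi)^{-1/2}$. Its tail $F_n$ therefore satisfies
$$F_n(x)\le CQ(x)\ \text{ for all }x,\qquad F_n(x)\sim Q(x)e^{-x^4/(4n)}\ \text{ for }x\asymp n^{1/4}.\tag{4}$$

We also use three classical results.

- **Prékopa [12].** Marginals of log-concave functions are log-concave.
- **Caffarelli [13], in dimension one.** A law with a log-concave density relative to $\mathcal N(0,1)$ is the law of $T(N)$ for a nondecreasing 1-Lipschitz map $T$.
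- **Borell [14].** A centred log-concave real variable $Y$ satisfies $\mathbb EY^4\le C(\mathbb EY^2)^2$, with $C$ absolute.

## 2. Gaussian maxima

The first lemma is an asymptotic one-sided version of Šidák's inequality. The idea of centring by an exponential tilt comes from Mulgund's proof of the weak simplex conjecture [15]. See also the centred correlation inequalities of [16, 17]. We give a direct proof of the form we need.

**Lemma 1.** *There is a function $\eta(c)\to0$ as $c\to\infty$ such that, for large $c$, any dimension, any unit vectors $u_1,\dots,u_m$ and any $c_i\ge c$,*
$$\mathbb P(u_i\cdot Z\le c_i\text{ for all }i)\ge\exp\Big(-(1+\eta(c))\sum_iQ(c_i)\Big).$$

*Proof.* For a closed convex set $A$ with $0$ in its interior, define
$$\mathfrak m(A)=\min_{z\in\mathbb R^n}\mathbb E[e^{z\cdot Z}\mathbf 1_A(Z)].$$
The minimum exists because the function tends to infinity with $|z|$. We have $\mathfrak m(A)\le\mathbb P(Z\in A)$ and $\mathfrak m(\mathbb R^n)=1$. By induction it suffices to show, for a half-space $B=\{x:u\cdot x\le c\}$ with $|u|=1$, that
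$$\mathfrak m(A\cap B)/\mathfrak m(A)\ge1-(1+o(1))Q(c),\tag{5}$$
where the $o(1)$ depends only on $c$.

Let $z$ be the minimiser for $A$. Let $X$ have density proportional to $e^{z\cdot x}\mathbf 1_A(x)$ relative to $P_0$. Minimality gives $\mathbb EX=0$. The left side of (5) equals $\min_{z'}\mathbb E[e^{z'\cdot X}\mathbf 1_B(X)]$.

By the theorems of Prékopa and Caffarelli, $u\cdot X$ has the law of $T(N)$ with $T$ nondecreasing and 1-Lipschitz. Since $\mathbb ET(N)=0$, for $y\ge0$ we have
$$T(y)=\mathbb E[T(y)-T(N)]\le\mathbb E(y-N)_+\le y+\phi(y).$$
Thus $T(c-\phi(c-1))\le c$, and
$$\zeta:=\mathbb P(X\notin B)\le Q\big(c-\phi(c-1)\big)=(1+o(1))Q(c).$$

Now let $Y=z'\cdot X$, a centred log-concave variable with variance $\sigma^2$. Borell's bound and the Paley–Zygmund inequality give $\mathbb P(|Y|\ge\sigma/2)\ge2c_0$ for an absolute $c_0>0$. Hölder's inequality gives $|\mathbb E[Y;X\notin B]|\le C\sigma\zeta^{3/4}$.

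Since $e^y\ge1+y+\frac13\min(y^2,|y|)$ for all real $y$, for small $\zeta$ we obtain
$$\mathbb E[e^Y;X\in B]\ge1-\zeta-C\sigma\zeta^{3/4}+\frac{c_0}{12}\min(\sigma^2,\sigma)\ge1-\zeta-C\zeta^{3/2}.$$
This proves (5). ∎

Lemma 1 does not depend on the dimension, but the dimension affects the constant term in (2). The next lemma recovers this effect by conditioning on most of the noise.

Fix $\kappa>0$ and put $R=e^{\kappa N-\kappa^2/2}$. Then $\mathbb ER=1$ and $\mathbb E[R\log R]=\kappa^2/2$.

**Lemma 2.** *Suppose $c>0$, $c^2/\sqrt{2n}\to\kappa$ and $mQ(c)\to\nu\in(0,\infty)$. For any unit vectors $u_1,\dots,u_m\in\mathbb R^n$,*
$$\liminf_{n\to\infty}\mathbb P\big(\max_iu_i\cdot Z\le c\big)\ge\mathbb Ee^{-\nu R}.$$
*For independent uniform $u_i$, the probability converges to $\mathbb Ee^{-\nu R}$.*

*Proof.* Write $Z=\sqrt{1-1/c}\,Z'+Z''/\sqrt c$ with $Z',Z''$ independent standard Gaussian vectors. Let $B_i=\{u_i\cdot Z>c\}$ and $\Lambda=\sum_i\mathbb P(B_i\mid Z')$.

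Except with probability at most $mQ(c+\frac14)=o(1)$, all $u_i\cdot Z'\le c+\frac14$. In that case each $B_i$ has the form $\{u_i\cdot Z''>c_i\}$ with $c_i\ge\sqrt c/4$. Apply Lemma 1 to $Z''$ and use $e^{-x}-e^{-(1+\eta)x}\le\eta$ for $x\ge0$. This gives
$$\mathbb P\big(\max_iu_i\cdot Z\le c\big)\ge\mathbb Ee^{-\Lambda}-o(1).$$

Put $\Lambda_0=\nu e^{\kappa U(Z')-\kappa^2/2}$. Convexity gives $e^{-\Lambda}\ge e^{-\Lambda_0}(1+\Lambda_0-\Lambda)$. By rotational invariance,
$$\mathbb Ee^{-\Lambda}\ge\mathbb E[e^{-\Lambda_0}(1+\Lambda_0)]-mQ(c)\,\mathbb E[e^{-\Lambda_0}\mid B_1].$$
The first term tends to $\mathbb E[e^{-\nu R}(1+\nu R)]$.

Given $B_1$, we have $u_1\cdot Z'=c+O_P(1)$, while the component of $Z'$ orthogonal to $u_1$ keeps its law. So conditionally $U(Z')\Rightarrow N+\kappa$. The law of $N+\kappa$ has density $R$ relative to that of $N$, so the subtracted term tends to $\nu\mathbb E[Re^{-\nu R}]$. This proves the first claim.

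For independent uniform $u_i$, the probability given $Z$ is $(1-F_n(x))^m$, where $x=c(1+hU(Z))^{-1/2}$. Here $x^2/2=c^2/2-\kappa U(Z)+o_P(1)$ and $x^4/(4n)=\kappa^2/2+o_P(1)$. By (4), $mF_n(x)\Rightarrow\nu R$, and the second claim follows. ∎

## 3. Sharp packing bounds

In this section $b>0$ satisfies $b^2/\sqrt{2n}\to\kappa$. Put
$$\mu_0=e^{-\gamma-\kappa^2/2},\qquad \mathsf M=\mu_0/Q(b).$$

For codewords $s_iu_i$ with $|u_i|=1$ and $|s_i-b|\le\sqrt b$, define
$$w_i=\frac{\phi(b)}{\phi(s_i-b)},\qquad V_i=e^{s_i(u_i\cdot Z-b)}.$$
Then $V_i$ is $w_i$ times the likelihood ratio of $\mathcal N(s_iu_i,I_n)$ to $P_0$, evaluated at $Z$. Uniformly in $i$ and in bounded $z$,
$$w_i\big[\Phi(s_i-b+z/b)-\Phi(s_i-b)\big]=Q(b)\,(z+o(1)).\tag{6}$$

**Lemma 3.** *Take $m$ such codewords, with $mQ(b)\to\mu\in(0,\infty)$, and let*
$$\mathcal V=\mathbb E\max_iV_i-\sum_iw_i\Phi(s_i-b).$$
*Then $\limsup\mathcal V\le\mu\log(\mu_0/\mu)$. If all $s_i=s$, the $u_i$ are independent and uniform, and $\mathbb E$ also averages over them, then $\mathcal V\to\mu\log(\mu_0/\mu)$.*

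*Proof.* Fix $H\ge1$. The union bound gives
$$\mathbb E\max_iV_i\le\int_0^H\mathbb P\big(\max_iV_i>v\big)\,dv+\sum_i\mathbb E(V_i-H)_+.\tag{7}$$
By a change of measure and (6),
$$\begin{aligned}\mathbb E(V_i-H)_+&=w_i\Phi\Big(s_i-b-\frac{\log H}{s_i}\Big)-HQ\Big(b+\frac{\log H}{s_i}\Big)\\&=w_i\Phi(s_i-b)-Q(b)\big(\log H+1+o(1)\big).\end{aligned}$$

For fixed $v>0$, apply Lemma 2 with $c=b+\min_i\{(\log v)/s_i\}$, for which $mQ(c)\to\mu/v$. By the reverse Fatou lemma, the integral in (7) has upper limit at most $\mathbb E\int_0^H(1-e^{-\mu R/v})\,dv$.

The standard expansion of the exponential integral gives, for $x>0$,
$$\int_0^H(1-e^{-x/v})\,dv=x\Big(1-\gamma+\log\frac Hx+\int_0^{x/H}\frac{e^{-z}-1+z}{z^2}\,dz\Big).$$
The last integrand lies in $[0,\frac12]$. Therefore
$$\limsup\mathcal V\le-\mu\big(\gamma+\log\mu+\kappa^2/2\big)+O(1/H).$$
Letting $H\to\infty$ proves the first claim.

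In the random case, Lemma 2 gives convergence of the integral in (7). By Bonferroni's inequality, the two sides of (7) differ by at most
$$m^2\int_H^\infty\mathbb P(V_1>v,V_2>v)\,dv.$$
To bound this, write $v=e^{s(x-b)}$.

For $b\le x\le4b$, we use $x(1+hU)^{-1/2}\ge x-xhU_+/2$, the bound $\phi/Q\le2x$ on $(-\infty,x]$, and (3)–(4):
$$\mathbb P(V_1>v,V_2>v)=\mathbb E\,F_n\big(x\sqrt n/|Z|\big)^2\le CQ(x)^2\,\mathbb Ee^{2x^2hU(Z)_+}\le CQ(b)^2v^{-3/2}.$$
The last step uses $x^2h=O(1)$ and $Q(x)\le Q(b)v^{-b/s}$. This range contributes $O(H^{-1/2})$.

The range $x>4b$ contributes at most $m^2\int_{4b}^\infty Q(x)se^{s(x-b)}dx=e^{-(4+o(1))b^2}$. Let $n\to\infty$ and then $H\to\infty$. ∎

Now consider any codebook, with arbitrary norms $s_i$, disjoint decoding sets $D_i$ and success probabilities $\rho_i$. Define $y_i\in[-\infty,\infty]$ and $J_i\ge0$ by
$$\rho_i=\Phi\Big(s_i-b+\frac{y_i}b\Big),\qquad J_i=\begin{cases}1+y_i&\text{if }|s_i-b|\le\sqrt b\text{ and }-1\le y_i\le\log^2b,\\0&\text{otherwise.}\end{cases}$$

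**Proposition 4.** *Uniformly over all codebooks and decoders,*
$$\#\{i:y_i>\log^2b\}=o(b^{-2})\,\mathsf M,\qquad\sum_iJ_i\le(1+o(1))\,\mathsf M.$$

*Proof.* The Neyman–Pearson lemma gives $P_0(D_i)\ge Q(b-y_i/b)$. The $D_i$ are disjoint, so
$$\#\{i:y_i\ge v\}\le1/Q(b-v/b)\le Ce^{-v/2}\,\mathsf M\qquad(-1\le v\le\log^2b).$$
This proves the first claim. It also shows that, for fixed $L\ge1$, the words with $y_i>L$ contribute at most $CLe^{-L/2}\mathsf M$ to $\sum_iJ_i$.

Take any sequence of codebooks. Keep only the $m$ words with $J_i>0$ and $y_i\le L$. Then $m\le C\mathsf M$, so we may pass to a subsequence with $mQ(b)\to\mu<\infty$. If $\mu=0$, these words contribute $o(\mathsf M)$.

If $\mu>0$, observe that $\sum w_i\rho_i=\sum\mathbb E[V_i\mathbf 1_{D_i}(Z)]\le\mathbb E\max V_i$, where the sums and the maximum are over the kept words. By (6) and Lemma 3,
$$Q(b)\sum(1+y_i)\le\mu+\mu\log(\mu_0/\mu)+o(1)\le\mu_0+o(1).$$
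Letting $L\to\infty$ finishes the proof. ∎

**Proposition 5.** *Fix $\eta>0$ and let $|s-b|\le\sqrt b$. Draw $m=\lceil e^{-2\eta}\mathsf M\rceil$ independent words $su_i$ uniformly on the sphere of radius $s$. There is a decoder such that each $i$ satisfies*
$$\rho_i\ge\rho^\circ:=\Phi(s-b)+\eta\,\phi(s-b)/b$$
*with probability at least $1-e^{-b^2/20}$.*

*Proof.* For maximum-likelihood decoding, $\mathbb E\max V_i=mw_1\mathbb E\rho_1$. Lemma 3 therefore gives
$$\mathbb E\rho_1=\Phi(s-b)+(2\eta+o(1))\,\phi(s-b)/b.\tag{8}$$
We use the smaller decoding sets
$$D_i=\{y:\ u_i\cdot y>0.9b,\ \ u_i\cdot y>u_j\cdot y\text{ for all }j\ne i\}.$$
This costs at most $Q(s-0.9b)=e^{-\Omega(b^2)}$. Since $\phi(s-b)/b\ge e^{-b}$, (8) still holds.

By symmetry we may fix $u_1$. Replacing $u_j$ by $u_j'$ changes $D_1$ only inside $\{u_j\cdot y>0.9b\}\cup\{u_j'\cdot y>0.9b\}$. The Efron–Stein inequality gives
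$$\operatorname{Var}\rho_1\le2m\,\mathbb E\,Q(0.9b-su_1\cdot u_2)^2\le2m\big(Q(0.8b)^2+F_n(0.09\sqrt n)\big)\le e^{-b^2/10},$$
because $m=e^{(1/2+o(1))b^2}$. Chebyshev's inequality completes the proof. ∎

## 4. The covertness constraint

Put $t(s)=s^2/(r\sqrt{2n})=\tau s^2/S^2$. Let $P_t$ be Willie's law when the input is uniform on the sphere of radius $s$ with $t(s)=t$. Write $\mathbb E_t$ for expectation under $P_t$, and put $P_{p,t}=(1-p)P_0+pP_t$.

The law of Willie's statistic $U$ depends on the input only through its norm. Note also that $hS^2=2r\tau$.

**Lemma 6.** *Let $f$ be either $\mathbf 1\{u>c\}$ or a smooth convex function with $|f'|\le C$. Uniformly in such $f$ and in bounded $t\ge0$,*
$$\mathbb E_tf(U)=\bar f(t)+h\big(t\bar f''(t)+\tfrac13\bar f'''(t)\big)+O(h^2).$$

*Proof.* The characteristic function of $U$ is
$$\varphi(\xi)=e^{-i\xi/h}(1-ih\xi)^{-n/2}e^{it\xi/(1-ih\xi)}.$$
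The claimed approximation is the integral of $f$ against the signed measure with transform
$$\tilde\varphi(\xi)=e^{it\xi-\xi^2/2}\big(1+ht(i\xi)^2+h(i\xi)^3/3\big).$$

For $|\xi|\le h^{-1/3}$, Taylor expansion gives $|\varphi-\tilde\varphi|\le Ch^2(|\xi|^3+\xi^6)e^{-\xi^2/2}$. For larger $|\xi|$, both transforms are $O(\xi^{-6})$, since $|\varphi|\le(1+2\xi^2/n)^{-n/4}\le(1+\xi^2/6)^{-3}$. Hence
$$\int|\varphi-\tilde\varphi|\,(|\xi|^{-1}+\xi^{-2})\,d\xi=O(h^2).$$

The two measures have equal mass and mean. By Fourier inversion, their integrals of $\mathbf 1\{u>c\}$ and of $(u-c)_+$ differ by $O(h^2)$, uniformly in $c$. Up to affine terms, a convex $f$ as above is a superposition of the functions $(u-c)_+$ with total weight $\int f''\le2C$. ∎

Define
$$s_*=\sqrt{S^2+2\theta r\tau^2},\qquad t_*=t(s_*)=\tau+\theta\tau^2h,\qquad \Gamma(s)=\frac{\mathbb E_{t(s)}g(U)-\mathbb E_0g(U)}{\mathbb E_{t_*}g(U)-\mathbb E_0g(U)}.$$
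We will use $\Gamma(s)$ as the cost of a codeword of norm $s$. It is nonnegative and nondecreasing, because $g$ is nondecreasing and a noncentral chi-square variable increases stochastically with its noncentrality. Lemma 6 and Taylor expansion at $t_*$ give
$$\Gamma(s_*+v)=1+\frac{kv}S+O\Big(\frac{v^2}{S^2}+\frac1{S^4}\Big)\quad(|v|\le s_*),\qquad\lim_{n\to\infty}\Gamma(s_*/2)>0.\tag{9}$$

**Lemma 7.**

*(a) The transmitted word $X$ of any $\delta$-covert code satisfies $\mathbb E\Gamma(|X|)\le p+o(S^{-2})$.*

*(b) Let $v=o(1)$ and $p'=p+o(1/S)$, with $p'=1$ if $p=1$. Then*
$$\mathsf d\big(P_{p',t(s_*+v)}\big)=\delta+\Delta\cdot\big(p'-p+pkv/S\big)+o(S^{-2}).$$

*Proof.* For $(p',t)$ near $(p,\tau)$ and $f=g_{p',t}$, define
$$\mathcal L_{p',t}(P)=\begin{cases}\mathbb E_Pf(U)-\mathbb E_0f(U)&\text{(TV)},\\\mathbb E_Pf(U)-\log\mathbb E_0e^{f(U)}&\text{(KL)}.\end{cases}$$
Then $\mathsf d(P)\ge\mathcal L_{p',t}(P)$, by the definition of TV or by the Donsker–Varadhan inequality. Lemma 6 and (3) give
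$$\mathcal L_{p',t}(P_{p',t})=d(p',t)+h\,d_1(p',t)+O(h^2)\tag{10}$$
with $d_1$ continuous. At $(p,\tau)$, direct differentiation gives $\partial_pd=\Delta$ and $\partial_td=p\bar g'(\tau)$. We claim that
$$d_1(p,\tau)=-\theta\tau^2p\,\bar g'(\tau).\tag{11}$$

Under TV, $\bar g(t)=\Phi(t-\tau/2)$ and $\bar g'''(\tau)=\bar g'''(0)$. So $d_1=p\tau\bar g''(\tau)=-\frac12\tau^2p\bar g'(\tau)$.

Under KL, we have $g'=\tau\psi$ and $\psi'=\tau\psi(1-\psi)$. Also $p\,\mathbb EF(\tau+N)=\mathbb E^*[\psi F]$ for bounded $F$. Hence $p\bar g'(\tau)=\tau\mathbb E^*\psi^2$, and
$$\begin{aligned}d_1&=p\tau\bar g''(\tau)+\tfrac13\mathbb E^*g'''-\tfrac13p\tau^3\\&=\tfrac{\tau^3}3\,\mathbb E^*\big[3\psi^2(1-\psi)+\psi(1-\psi)(1-2\psi)-\psi\big]=-\tfrac{\tau^3}3\,\mathbb E^*\psi^3.\end{aligned}$$
This proves (11).

(a) By Lemma 6, (10) and (11), $\mathcal L_{p,\tau}(P_{p,t_*})=\delta+O(h^2)$. Covertness therefore gives
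$$\mathcal L_{p,\tau}(\hat P)-\mathcal L_{p,\tau}(P_{p,t_*})\le O(h^2).$$
The left side equals $\mathbb E\Gamma(|X|)-p$ times the denominator of $\Gamma$, and that denominator tends to $\Delta>0$.

(b) It suffices to show, locally uniformly, that
$$\mathsf d(P_{p',t})=\mathcal L_{p',t}(P_{p',t})+o(h).\tag{12}$$
Indeed, $t(s_*+v)=\tau+\theta\tau^2h+2\tau v/S+o(S^{-2})$, so (b) then follows from (11) and Taylor expansion of (10).

*Proof of (12) under TV.* The ratio $dP_t/dP_0$ is an increasing function of $U$. Hence
$$\mathsf d(P_{p',t})=p'\sup_c\,[P_t(U>c)-P_0(U>c)].$$
By Lemma 6, the bracket equals $\Phi(t-c)-\Phi(-c)$, plus $h$ times a bounded continuous function, plus $O(h^2)$. The leading term has the unique maximiser $c=t/2$ and vanishes as $c\to\pm\infty$. This gives (12).

*Proof of (12) under KL.* Here $\mathsf d(P_{p',t})-\mathcal L_{p',t}(P_{p',t})=D(P_{p',t}\|\tilde P)$, where $\tilde P\propto e^{f(U)}P_0$. Put $x=ht$. By (3),
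$$\tilde P=(1-\tilde p)P_0+\tilde p\,G^{\otimes n},\qquad G=\mathcal N\big(0,(1-x)^{-1}\big),\qquad\tilde p=p'+O(h),$$
and $\tilde p=1$ if $p'=1$. The log-sum inequality gives $D(P_{p',t}\|\tilde P)\le O(h^2)+D(P_t\|G^{\otimes n})$.

The law $P_t$ is an average of rotations of $B^{\otimes n}$, where $B=\frac12\mathcal N(\sqrt x,1)+\frac12\mathcal N(-\sqrt x,1)$. By convexity, $D(P_t\|G^{\otimes n})\le nD(B\|G)$. Jensen's inequality and a Gaussian integral give
$$D(B\|G)\le\log\int\frac{dB}{dG}\,dB=-\frac12\log(1-x^2)-\frac{x^2}{1+x}+\log\cosh\frac x{1+x}=O(x^4).$$
Since $nx^4=O(h^2)$, (12) follows. ∎

## 5. Proof of the converse

From now on let $b=s_*-q$, so that $\kappa=r\tau$. Since $b=S-q+\theta r\tau^2/S+O(S^{-3})$,
$$\mathsf M\sim\frac{\exp(\theta r\tau^2-r^2\tau^2/2-\gamma)}{Q(S-q)}.$$
Thus (2) is equivalent to $M^*\sim\mathsf M/p$.

Take a $\delta$-covert code with error at most $\varepsilon$. We may assume $M\ge\mathsf M$. Let $s,\rho,y,J$ be the quantities of Section 3 for the randomly transmitted word, and let $\mathcal E=\{y\le\log^2b\}$. Applying Proposition 4 for each key and averaging gives
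$$\mathbb P(\mathcal E^c)=o(S^{-2}),\qquad\mathbb EJ\le(1+o(1))\,\mathsf M/M.$$
It therefore suffices to prove $\mathbb EJ\ge p-o(1)$.

### Maximal error

Since $\rho\ge\Phi(q)$, we have $y\ge b(s_*-s)$. Put $\xi=\max\{-1,\,b(s_*-s)\}$.

On $\mathcal E$ we have $-1\le\xi\le\log^2b$ and $1+\xi\le J$. The second inequality is trivial if $\xi=-1$. Otherwise it holds because $\xi\le y$ and $|s-b|\le|q|+o(1)$.

By monotonicity and (9), on $\mathcal E$,
$$\Gamma(s)\ge\Gamma(s_*-\xi/b)=1-\frac{k\xi}{bS}+o(S^{-2}).$$
Lemma 7(a) now gives $\mathbb E[\xi;\mathcal E]\ge-o(1)$. Hence $\mathbb EJ\ge1-o(1)$.

### Average error

We show that, uniformly on $\mathcal E$,
$$\rho-\Gamma(s)\le\frac k{bS}\,(J-\rho)+o(S^{-2}).\tag{13}$$
Put $v=s-s_*$, $v_0=a^{-1/2}$ and $\tilde y=\max(y,-1)$. Then $\rho\le\Phi(q+v+\tilde y/b)$. Recall that $\phi(a)=k/S$ and $a\le q\le a+1/a$. There are five cases.

1. **$s\le s_*/2$.** Here $\rho\le Q(b/3)=o(S^{-2})$. Since $\Gamma,J\ge0$, (13) holds.

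2. **$|v|\le v_0$.** The function $Q$ is convex on $[0,\infty)$, and its tangent at $a$ gives $Q(x)\ge\phi(a)(q-x)$ there. So $\rho\le1+(k/S)(v+\tilde y/b)$. By (9),
$$\rho-\Gamma(s)\le k\tilde y/(bS)+o(S^{-2}).$$
In this case $\tilde y=J-1\le J-\rho$, which gives (13).

3. **$v>v_0$.** By (9), $\rho-\Gamma(s)\le1-\Gamma(s_*+v_0)\le-kv_0/(2S)$.

4. **$-4a\le v<-v_0$.** By (9), $\Gamma(s)\ge1-5a\phi(a)$. Also
$$1-\rho\ge Q(a-v_0/2)\ge\frac{v_0}4\,\phi(a-v_0/4)\ge6a\phi(a),$$
because $\phi(a-v_0/4)/\phi(a)\sim e^{\sqrt a/4}$. So $\rho-\Gamma(s)\le-ak/S$.

5. **$-s_*/2<v<-4a$.** Here $\rho\le\Phi(-2a)=o(1)$, while $\Gamma(s)\ge\Gamma(s_*/2)$ is bounded away from zero.

In cases 3–5, $\rho-\Gamma(s)\le-k/(bS)$. This implies (13), because $J-\rho\ge-1$.

Now take expectations in (13). The event $\mathcal E^c$ contributes at most $o(S^{-2})$, since $\rho-\Gamma\le1$. Reliability gives $\mathbb E\rho\ge p$, and Lemma 7(a) gives $\mathbb E\Gamma(s)\le p+o(S^{-2})$. Therefore
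$$-o(S^{-2})\le\frac k{bS}\,(\mathbb EJ-p),$$
so $\mathbb EJ\ge p-o(1)$.

This proves $M^*\le(1+o(1))\mathsf M/p$ for both error criteria. The argument only averages over the key, so it also covers infinite keys such as the secret Gaussian codebook of [1].

## 6. Proof of achievability

We use random spherical codebooks. For average error we pad them with zero words, as in [6, 11]. A similar on–off optimisation produces a $\sqrt{\log n}$ factor under long-term power constraints [18]. Covertness comes from soft covering, as in [3].

### Parameters

Fix $\eta\in(0,1)$. Let $m$ and $\rho^\circ$ be as in Proposition 5, and put $m'=\lfloor(1-1/n)m\rfloor$. Each final codebook will have $m'$ words of norm $s$ and $M-m'$ zero words. Write $p'=m'/M$ and $t=t(s)$.

*Maximal error.* Take $s=s_*-\eta/(2b)$ and $M=m'$. Then $\rho^\circ\ge\Phi(q)=1-\varepsilon$.

*Average error.* Take $s=b+a$ and $M=\lfloor m'\rho^\circ/p\rfloor$, so that $p'\rho^\circ\ge p$. Here $v=s-s_*=-Q(a)/\phi(a)=o(1)$, so $kv/S=-Q(a)$. Moreover $\rho^\circ=1-Q(a)+\eta k/(bS)$ and $Q(a)=o(1/S)$. Hence
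$$p'-p=pQ(a)-\frac{p\eta k}{bS}+o(S^{-2}).$$

In both cases $M\sim e^{-2\eta}\mathsf M/p$, and Lemma 7(b) gives a constant $c_\eta>0$ such that
$$\mathsf d(P_{p',t})\le\delta-c_\eta n^{-1/2}.\tag{14}$$

### Soft covering

Let $\lambda=s^2/r$ and $z=3\sqrt{\log n}$. Let $K_0$ be the least positive integer with
$$\log(K_0m)\ge\lambda/2+z\sqrt\lambda+2\log n.$$
Draw $K_0$ independent codebooks as in Proposition 5. Let $\bar P$ be Willie's law when one of the $K_0m$ words is sent uniformly at random.

Let $W$ be Willie's output from the first word, and let $I$ be that word's log-likelihood ratio against $P_0$ at $W$. Then $I\sim\mathcal N(\lambda/2,\lambda)$, and $W\sim P_t$ marginally. Put $\ell=dP_t/dP_0$, so that $\mathbb E[1/\ell(W)]=1$.

Apply Jensen's inequality to the other words, and then use $1+xy\le(1+x)(1+y)$:
$$\begin{aligned}\mathbb ED(\bar P\|P_t)&\le\mathbb E\log\Big(1+\frac{e^I}{K_0m\,\ell(W)}\Big)\\&\le\mathbb E\log\Big(1+\frac1{n^2\ell(W)}\Big)+\mathbb E\log\big(1+e^{\sqrt\lambda(N-z)}\big)\\&\le n^{-2}+\frac{\sqrt\lambda}z\,e^{-z^2/2}\le2n^{-2}.\end{aligned}$$
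The last line uses $\log(1+x)\le x^\alpha/\alpha$ with $\alpha=z/\sqrt\lambda\le1$.

Put $\check P=(1-p')P_0+p'\bar P$. Then
$$\mathbb E\,\mathsf d(\check P)\le\mathsf d(P_{p',t})+1/n.$$
Under TV, this follows from Pinsker's inequality and the triangle inequality. Under KL, it follows from convexity and the identity $\mathbb ED(\check P\|P_0)=D(P_{p',t}\|P_0)+\mathbb ED(\check P\|P_{p',t})$, which holds because $\mathbb E\check P=P_{p',t}$.

### Expurgation

Call a codebook *good* if at least $m'$ of its words have $\rho_i\ge\rho^\circ$. By Proposition 5 and two applications of Markov's inequality, at least $(1-1/n)K_0$ codebooks are good, except with probability at most $n^2e^{-b^2/20}$. Since $\mathsf d\ge0$, some such outcome also satisfies $\mathsf d(\check P)\le\mathsf d(P_{p',t})+2/n$. Fix that outcome.

Keep only the good codebooks. In each, keep $m'$ words with $\rho_i\ge\rho^\circ$ and add $M-m'$ zero words with empty decoding sets. By the choice of parameters, the error is at most $\varepsilon$.

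At most a fraction $\zeta=3/n$ of the random words was discarded. So the final law $\hat P$ satisfies $\check P=(1-\zeta)\hat P+\zeta P'$ for some probability measure $P'$. Under TV, this gives $\mathsf d(\hat P)\le\mathsf d(\check P)+\zeta$. Under KL, it gives
$$(1-\zeta)D(\hat P\|P_0)\le D(\check P\|P_0)-\zeta\log\zeta-(1-\zeta)\log(1-\zeta).$$
In both cases $\mathsf d(\hat P)\le\mathsf d(P_{p',t})+O(n^{-1}\log n)$, which is at most $\delta$ by (14).

### Key length and conclusion

We have $\log m=S^2/2+O(S\sqrt{\log n})$ and $\lambda/2=S^2/(2r)+O(S)$, with constants independent of $\eta$. Hence $K_0=1$ if $r>1$. If $r\le1$, then
$$\log K_0\le(1/r-1)S^2/2+O(S\sqrt{\log n}).$$

Letting $\eta\to0$ sufficiently slowly gives codes with $M\sim\mathsf M/p$ and the stated key length. Together with Section 5, this proves the theorem. ∎
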